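# A polynomial kernel for Disjoint Enough Directed Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Disjoint Enough Directed Paths (DEDP), one must connect $k$ terminal pairs in a digraph so that at least $d$ vertices lie on at most $s$ of the paths. Lopes and Sau gave a kernel with $d\,2^{k-s}\binom ks+2k$ vertices and asked whether a polynomial kernel exists, even for $s=0$. We answer this affirmatively for all $s$. With $r=k-s$, our kernel has $O(d\,r^{3/2}\log 2r)$ non-terminal vertices. We also reduce the number of terminal pairs, so the kernel is polynomial in $d+r$ alone.

## 1. Introduction

An instance of DEDP consists of a digraph $D$, a list of $k$ *requests* $(s_1,t_1),\dots,(s_k,t_k)$, and integers $d,s\ge0$. The vertices $s_j,t_j$ are the *terminals*. A *routing* chooses a directed $s_j$–$t_j$ path for every $j$. A vertex is *uncongested* if it lies on at most $s$ of these paths. The question is whether some routing has at least $d$ uncongested vertices.

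We assume that $d\ge1$, that $s<k$, and that each $s_j$ reaches $t_j$, since the other instances are trivial. Put
$$r=k-s.$$
A vertex is uncongested exactly when at least $r$ of the paths avoid it. Logarithms have base 2.

### Previous results

Lopes and Sau [9] introduced DEDP. For $s=1$ and $d=|V(D)|$ it is Directed Disjoint Paths, which is NP-complete for $k=2$ [7]. For $s=0$ it is Directed Steiner Network, with $d$ counting the vertices left out of the solution. The parameter $k-s$ was studied in [3] for acyclic digraphs with $d=|V(D)|$.

The main theorem of [9] is a kernel with at most
$$d\cdot 2^{k-s}\binom ks+2k$$
vertices. To our knowledge this is still the best known bound. Lopes and Sau ask whether there is a kernel polynomial in $k,d,s$, even for fixed $s$. They single out $s=0$, where their bound is $d\,2^k+2k$.

A polynomial compression is known for the different problem of deleting edges while preserving uniform all-pairs edge-connectivity [4]. That result does not cover prescribed terminal pairs.

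### New results

Let
$$f(r)=\min\{\,2^r,\ \gamma\, r^{3/2}\log 2r\,\},$$
where $\gamma$ is a sufficiently large absolute constant. All our algorithms are deterministic.

**Theorem 1.** In polynomial time one can either solve a DEDP instance or compute an equivalent instance with the same $d$ and $r$ that has

- fewer than $f(r)\,d$ non-terminal vertices, and
- at most $\min\{k,\ r f(r)\,d\}$ requests.

This answers the question of [9], and the bound is never worse than the one given there. The kernel is polynomial in $d+r$ even if $k$ and $s$ are unbounded. Under standard assumptions neither parameter can be dropped: DEDP is NP-complete for $r=1$ [7] and W[1]-hard parameterized by $d$ [9]. For Directed Steiner Network, the kernel shrinks from $d\,2^k+2k$ to $O(d\,k^{3/2}\log 2k)$ vertices.

Let $N(v)$ be the set of indices $j$ such that some $s_j$–$t_j$ path avoids $v$. Only the vertices of
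$$W=\{v:\ |N(v)|\ge r\}$$
can be uncongested. The main step towards Theorem 1 is that many of them can be uncongested simultaneously.

**Theorem 2.** In polynomial time one can find a routing with at least $|W|/f(r)$ uncongested vertices. If $D$ is strongly connected, one can find a routing with $\Omega(|W|/r)$ uncongested vertices.

Section 7 shows that $f(r)$ cannot be replaced by anything smaller than $r+1$, even in strongly connected digraphs. Theorem 2 rests on a statement that does not involve $s$.

**Theorem 3.** Given $k$ requests and any $U\subseteq V(D)$, one can find in polynomial time a routing $P_1,\dots,P_k$ and a set $X\subseteq U$ with
$$|X|=\Omega\!\left(\frac{|U|}{k^{3/2}\log 2k}\right)$$
such that $P_j$ contains a vertex $x\in X$ only if every $s_j$–$t_j$ path contains $x$.

### Method and credits

The proof in [9] loses a factor 2 for each request it processes. We show that, on a set of vertices that are pairwise comparable under reachability, the losses add up instead of multiplying (Section 3). We then combine many such sets by sampling and deletion (Section 4).

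The use of two Menger paths and of bypassing follows [9]. We also use four standard devices: laced paths [8, 10], divide and conquer for range products [2], consistent tie-breaking as in work on preservers [1, 6], and a crown-type matching reduction [5]. Apart from the theorems of Menger and König, everything needed is proved below.

## 2. Forced vertices

Paths and walks are directed, and a single vertex counts as a path. An ordered pair $(a,b)$ is *connected* if $a$ reaches $b$. For such a pair, let $Z(a,b)$ be the set of vertices lying on every $a$–$b$ path, including $a$ and $b$. These vertices also lie on every $a$–$b$ walk. Write $Z_j=Z(s_j,t_j)$.

Order $Z(a,b)$ along an $a$–$b$ path $P$. If $u$ equals or precedes $v$ in this order, then:

**(F1)** Every $a$–$v$ walk contains $u$, and every $u$–$b$ walk contains $v$.

Otherwise, appending $P[v,b]$ or prepending $P[a,u]$ would give an $a$–$b$ walk missing a vertex of $Z(a,b)$. In particular, the order does not depend on $P$.

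**(F2)** The set $Z(u,v)$ is the interval of $Z(a,b)$ from $u$ to $v$.

One inclusion holds because every $a$–$b$ path contains a $u$–$v$ subpath. The other holds because replacing $P[u,v]$ by any $u$–$v$ path gives an $a$–$b$ walk.

For a connected pair $(a,b)$, call a vertex set $X$

- *free* for $(a,b)$ if some $a$–$b$ path avoids $X\setminus Z(a,b)$;
- *homogeneous* for $(a,b)$ if $X\subseteq Z(a,b)$ or some $a$–$b$ path avoids $X$.

Both properties pass to subsets. Singletons are homogeneous, and homogeneous sets are free. Theorem 3 asks for a large set that is free for every request. Given such a set, the routing is found by $k$ graph searches.

**Lemma 4.** Every connected pair $(a,b)$ is joined by paths $P,Q$ with $V(P)\cap V(Q)=Z(a,b)$. Hence $V(D)$ can be partitioned into at most three sets that are homogeneous for $(a,b)$.

*Proof.* The case $a=b$ is trivial. Otherwise give capacity 2 to the vertices of $Z(a,b)$ and capacity 1 to all others. Every vertex set meeting all $a$–$b$ paths has capacity at least 2. Menger's theorem therefore gives two paths $P,Q$ that respect the capacities. The three sets are $Z(a,b)$, $V(P)\setminus Z(a,b)$ and $V(D)\setminus V(P)$. ∎

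**Lemma 5.**

(a) If $(a,b)$ and $(a,c)$ are connected, then $Z(a,b)\cap Z(a,c)$ is an initial segment of $Z(a,b)$, and $Z(a,b)$ is free for $(a,c)$.

(b) If $(b,c)$ and $(a,c)$ are connected, then $Z(b,c)\cap Z(a,c)$ is a final segment of $Z(b,c)$, and $Z(b,c)$ is free for $(a,c)$.

*Proof.* For (a), there is nothing to prove if $Z(a,b)\subseteq Z(a,c)$. Otherwise let $z$ be the first vertex of $Z(a,b)$ outside $Z(a,c)$. Some $a$–$c$ path avoids $z$. By (F1), this path also avoids all later vertices of $Z(a,b)$. Part (b) follows by reversing all arcs. ∎

## 3. Partitioning a chain

A *chain* is a vertex set in which, for any two vertices, at least one reaches the other in $D$.

**Lemma 6.** Given a chain $Y$ and $q\ge1$ connected pairs, one can partition $Y$ in polynomial time into $O(q\log 2q)$ sets, each homogeneous for all $q$ pairs. If $Y$ lies in one strong component, then $O(q)$ sets suffice.

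*Proof.* Denote the pairs by $(s_j,t_j)$, and fix a path $P_j$ for each. If $P_j$ avoids $Y$, then every subset of $Y$ is homogeneous for that pair, and we discard the pair. We may assume that some pair remains. Let $a_j$ and $b_j$ be the first and last vertices of $Y$ on $P_j$. Call $P_j[s_j,a_j]$ and $P_j[b_j,t_j]$ *end paths*.

**Step 1: a skeleton.** Let $C_1,\dots,C_m$ be the strong components containing some $a_j$ or $b_j$, so $m\le2q$. Since $Y$ is a chain, we can number them so that $C_\ell$ reaches $C_{\ell+1}$.

For each $\ell<m$ choose a *link*: a path from $C_\ell$ to $C_{\ell+1}$ with no inner vertex in $C_\ell\cup C_{\ell+1}$. Its inner vertices lie strictly between these two components in the reachability order. Thus the interiors of the links are disjoint from one another and from $C_1,\dots,C_m$.

Let $T_\ell$ consist of those vertices $a_j$, $b_j$ and ends of links that lie in $C_\ell$. Then $\sum_\ell|T_\ell|\le6q$.

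For each $\ell$, choose a root $c_\ell\in T_\ell$ and start with $H=\{c_\ell\}$. While there is a vertex $x\in T_\ell\setminus H$, do the following.

1. Choose a path $A$ from $H$ to $x$ that meets $H$ only in its first vertex.
2. Among the paths from $x$ to $H$ that meet $H$ only in their last vertex, choose a path $B$ with the fewest arcs outside $A$.
3. Call $(A,B)$ an *ear*, and add its vertices to $H$.

Both paths lie in $C_\ell$. They have the following property:
$$\text{if $u$ precedes $v$ on both $A$ and $B$, then }A[u,v]=B[u,v].\tag{1}$$
Indeed, $u$ is not the last vertex of $B$, so $u$ is outside the old set $H$, and hence so is all of $A[u,v]$. If the two subpaths differed, replacing $B[u,v]$ by $A[u,v]$ and shortcutting would reduce the number of arcs outside $A$.

The links and the paths of the ears are called *tracks*. A *group* is a link or an ear, so there are $O(q)$ groups. The *private* vertices of a link are its inner vertices. The private vertices of an ear are those it newly adds to $H$. Different groups have disjoint sets of private vertices. Each group has at most two non-private vertices, and these are ends of its tracks.

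A *node* is a vertex of some $T_\ell$ or an end of a track. There are $O(q)$ nodes, all in $C_1\cup\dots\cup C_m$. Cut every track at all nodes on it, and call the resulting subpaths *basic paths*. Each link is a single basic path.

Let $\Gamma$ be the digraph on the nodes that has an arc for each basic path. The nodes in $C_\ell$ induce a strongly connected subdigraph of $\Gamma$. This follows by induction over the ears: $A$ followed by $B$ is a walk that starts and ends at nodes of the old set $H$ and visits all nodes added by the ear.

**Step 2: building the pairs by concatenation.** An *elementary path* is a basic path, an end path, or a single node. Initially, a pair is *available* if it consists of the first and last vertex of an elementary path. A *concatenation* takes available pairs $(a,b)$ and $(b,c)$ and makes $(a,c)$ available. Every available pair is therefore joined by a walk composed of elementary paths.

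We make all pairs $(s_j,t_j)$ available as follows.

1. Follow an out-tree and an in-tree of $\Gamma$, rooted at $c_\ell$ and spanning the nodes of $C_\ell$. This makes $(c_\ell,x)$ and $(x,c_\ell)$ available for every node $x\in C_\ell$, using $O(q)$ concatenations in total.
2. Using the links, obtain each $(c_\ell,c_{\ell+1})$ with two more concatenations.
3. Let $h$ be the middle index of $1,\dots,m$. Working outwards, obtain $(c_\ell,c_h)$ for all $\ell<h$ and $(c_h,c_\ell)$ for all $\ell>h$, with at most one concatenation each. Recurse on the indices on either side of $h$. This takes $O(m\log 2m)$ concatenations. Afterwards, for any $\ell\le\ell'$, there is an $h$ such that $(c_\ell,c_h)$ and $(c_h,c_{\ell'})$ are available.
4. If $a_j\in C_\ell$ and $b_j\in C_{\ell'}$, then $\ell\le\ell'$. Obtain $(s_j,t_j)$ by five concatenations along $s_j,a_j,c_\ell,c_h,c_{\ell'},b_j,t_j$.

The total number of concatenations is $O(q+m\log 2m)$.

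**Step 3: the partition.** Mark every node. For each concatenation of $(a,b)$ and $(b,c)$ performed in Step 2, also mark the following two vertices, when they exist:

- the first vertex of $Z(a,b)$ outside $Z(a,c)$;
- the last vertex of $Z(b,c)$ outside $Z(a,c)$.

The set $M$ of marked vertices has size $O(q+m\log 2m)$.

Put two vertices of $Y\setminus M$ in the same *cell* if, for every track $F$, they are either both outside $F$ or both in the same component of $F-M$. We claim that there are $O(|M|+q)$ cells.

At most one cell avoids all tracks. Every other cell consists of private vertices of one group and avoids the tracks of all other groups. Consider a group with $t$ marked vertices. If it is a link, it contains at most $t+1$ cells.

If it is an ear $(A,B)$, then at most $2(t+1)$ cells lie on just one of $A$ and $B$. To count the others, call the maximal common subpaths of $A$ and $B$ *blocks*. By (1), the blocks occur in opposite orders on $A$ and $B$.

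- Deleting $M$ from the blocks that contain marks leaves at most $2t$ subpaths. Each of these meets at most one cell.
- As we pass through the unmarked blocks in order, the component of $A-M$ containing the current block changes at most $t$ times. The same holds for $B-M$. These blocks therefore meet at most $2t+1$ cells.

So the group contains at most $6t+3$ cells. The sum of $t$ over all groups is at most $|M|+O(q)$, which proves the claim.

The ends of basic paths are marked, and the other elementary paths contain no vertex of $Y\setminus M$. Hence, for every elementary path $E$,
$$\text{each cell is disjoint from $E$ or lies in one component of }E-M.\tag{2}$$

Each cell meets at most two basic paths. For each of these, split the cell according to the three sets that Lemma 4 gives for the ends of that path. This divides the cell into at most nine *parts*. Every part is homogeneous for every initially available pair: either the elementary path avoids the part, or we have just split the cell for that pair.

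Our partition of $Y$ consists of these parts and the singletons of $Y\cap M$. It has $O(q+m\log 2m)$ members. This is $O(q\log 2q)$ in general, and $O(q)$ if $m=1$.

**Step 4: concatenation preserves homogeneity.** Singletons are always homogeneous, so consider a part $X$. Suppose that Step 2 concatenates $(a,b)$ and $(b,c)$, and that $X$ is homogeneous for both. We show that $X$ is homogeneous for $(a,c)$.

If both pairs have paths avoiding $X$, then so does $(a,c)$. Otherwise $X\subseteq Z(a,b)$ or $X\subseteq Z(b,c)$.

Suppose that $X\subseteq Z(a,b)$. If $Z(a,b)\subseteq Z(a,c)$, we are done. Otherwise let $z$ be the first vertex of $Z(a,b)$ outside $Z(a,c)$. It is marked, so $z\notin X$.

Take an $a$–$b$ walk composed of elementary paths, and let $J$ be its prefix ending at the first visit to $z$. By (F1), the vertices of $Z(a,b)$ on $J$ are exactly $z$ and its predecessors.

The walk $J$ consists of whole elementary paths, followed by an initial segment of an elementary path that ends at a marked vertex. By (2), $X$ is either contained in $V(J)$ or disjoint from it. In the first case all of $X$ precedes $z$, so $X\subseteq Z(a,c)$. In the second case all of $X$ follows $z$, and Lemma 5(a) gives an $a$–$c$ path avoiding $X$.

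The case $X\subseteq Z(b,c)$ is symmetric. It uses Lemma 5(b) and the suffix of a $b$–$c$ walk that starts at the last visit to the other marked vertex.

By induction, $X$ is homogeneous for all pairs $(s_j,t_j)$. The construction uses only polynomially many reachability, shortest-path and flow computations. ∎

## 4. Proof of Theorem 3

Let $n=|U|$ and $g=\lceil\sqrt k\,\rceil$. Choose a positive integer $\lambda=O(\log 2k)$ such that Lemma 6 gives at most $\lambda q$ sets whenever $1\le q\le k$.

If a chain contains at least $n/g$ vertices of $U$, apply Lemma 6 to those vertices. The largest resulting set is free for all requests and has size at least $n/(\lambda kg)$, as required. We test this for each of the polynomially many chains that arise below. We may therefore assume that
$$\text{each of these chains contains fewer than $n/g$ vertices of }U.\tag{3}$$

**A default routing.** Contract the strong components of $D$, and give the arcs of the resulting acyclic digraph distinct powers of two as lengths. Let $K_j$ be the shortest path from the component of $s_j$ to that of $t_j$. Shortest paths are unique, and any two paths visit their common vertices in the same order. Hence the intersection of $K_i$ and $K_j$ is empty or a subpath of both.

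Fix an $s_j$–$t_j$ path $P_j$ in $D$ that stays within the components on $K_j$. For a strong component $C$, let $\tau(C)=\{j:C\in K_j\}$. For $v\in C$, write $\tau(v)=\tau(C)$.

All the paths $P_j$ avoid the vertices with $\tau(v)=\emptyset$. If $U$ has at least $n/2$ such vertices, we are done. So assume that
$$U'=\{v\in U:\tau(v)\ne\emptyset\}$$
has size at least $n/2$.

**Stretches.** Fix $i$, and write $K_i=(C_1,\dots,C_h)$. For $1\le t\le h$, put
$$\delta_t=|\tau(C_t)\,\triangle\,\tau(C_{t+1})|,\qquad\text{where }\tau(C_{h+1})=\emptyset.$$
Each index $j$ occurs on an interval of $K_i$, so $\sum_t\delta_t\le2k$.

Partition $K_i$ greedily into consecutive *stretches*. A stretch $S$ starting at $C_a$, with $L=|\tau(C_a)|\ge1$, ends at $C_b$ for the largest $b\le h$ such that
$$\delta_a+\dots+\delta_{b-1}\le L/2.$$
Then $\delta_a+\dots+\delta_b>L/2$. For $b<h$ this follows from maximality, and for $b=h$ from $\tau(C_{h+1})=\emptyset$.

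Let $\tau(S)=\bigcup_{C\in S}\tau(C)$. We have $|\tau(S)|\le3L/2$, and $|\tau(C)|\ge L/2$ for every $C\in S$. Consequently,
$$|\tau(C)|\le|\tau(S)|\le3|\tau(C)|\quad\text{for }C\in S,\qquad\qquad\sum_{S\text{ a stretch of }K_i}|\tau(S)|\le6k.\tag{4}$$

**Pieces.** For each $i$ and each stretch $S$ of $K_i$, the vertices of $U$ in the components of $S$ form a chain. Apply Lemma 6 to this chain, using only the requests in $\tau(S)$. Call the resulting sets *pieces*. Pieces arising from different indices $i$ are regarded as distinct, even if they are equal as sets. By (4), there are at most $6\lambda k^2$ pieces.

For a piece $\pi$ arising from $S$, put $\tau(\pi)=\tau(S)$ and $q_\pi=|\tau(S)|$. Each $v\in U'$ lies in exactly $|\tau(v)|$ pieces, one for each $i\in\tau(v)$. Thus (4) gives
$$\frac13\le\sum_{\pi\ni v}\frac1{q_\pi}\le1\qquad\text{for }v\in U'.\tag{5}$$
Vertices outside $U'$ lie in no piece.

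For each $j\in\tau(\pi)$, choose an $s_j$–$t_j$ path $Q_{\pi,j}$ avoiding $\pi\setminus Z_j$. Define
$$A_\pi=\pi\ \cup\bigcup_{j\in\tau(\pi)}\bigl(U\cap V(Q_{\pi,j})\bigr).$$
This is a union of $q_\pi+1$ chains, so (3) gives
$$|A_\pi|\le 2q_\pi n/g.\tag{6}$$

**Combining pieces.** For any family $\mathcal F$ of pieces, let
$$X(\mathcal F)=\bigcup_{\pi\in\mathcal F}\Bigl(\pi\setminus\bigcup_{\sigma\in\mathcal F,\ \sigma\ne\pi}A_\sigma\Bigr).$$
This set is free for every request $j$:

- If $j\in\tau(\pi)$ for some $\pi\in\mathcal F$, use $Q_{\pi,j}$. It meets $\pi$ only in $Z_j$. It avoids the contributions of all other pieces, because $A_\pi$ has been removed from them.
- Otherwise use $P_j$, which avoids every piece of $\mathcal F$.

Since $\sigma\subseteq A_\sigma$, the contributions of different pieces are disjoint. If $x$ is the indicator vector of $\mathcal F$, it follows that
$$|X(\mathcal F)|\ \ge\ \Phi(x):=\sum_\pi x_\pi|\pi|-\sum_\sigma\sum_{\pi\ne\sigma}x_\pi x_\sigma\,|\pi\cap A_\sigma|.$$

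Evaluate $\Phi$ at the fractional point
$$x_\pi=\frac p{q_\pi},\qquad p=\frac g{144\lambda k^2}\le1.$$
By (5), the first sum is at least $p|U'|/3\ge pn/6$. By (5) and (6), the double sum is at most
$$\sum_\sigma x_\sigma\sum_{v\in A_\sigma}\sum_{\pi\ni v}x_\pi\ \le\ p^2\sum_\sigma\frac{|A_\sigma|}{q_\sigma}\ \le\ p^2\cdot6\lambda k^2\cdot\frac{2n}g\ =\ \frac{pn}{12}.$$

The function $\Phi$ is affine in each variable separately. We can therefore round the variables to 0 or 1, one at a time, without decreasing $\Phi$. This finds, in polynomial time, a family $\mathcal F$ with
$$|X(\mathcal F)|\ge\frac{pn}{12}\ge\frac n{1728\,\lambda\,k^{3/2}}.\qquad∎$$

## 5. Proof of Theorem 2

Assume $W\ne\emptyset$. If $X\subseteq W$ is free for all requests, then in the corresponding routing each $v\in X$ is avoided by the paths of all requests in $N(v)$. So every vertex of $X$ is uncongested.

**A random routing.** For each request, independently and uniformly choose one of the two paths given by Lemma 4. For $j\in N(v)$, the chosen path avoids $v$ with probability at least $1/2$. Hence each $v\in W$ is uncongested with probability at least $2^{-r}$. If $|N(v)|\ge2r$, this probability is at least $1/2$.

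After some choices have been fixed, the number of paths avoiding $v$ is a constant plus a binomial random variable. So the method of conditional expectations finds, in polynomial time, a routing with at least the expected number of uncongested vertices.

This proves the bound $|W|/2^r$. It also gives at least $|W|/4$ uncongested vertices, unless
$$W_0=\{v\in W:|N(v)|<2r\}$$
has size more than $|W|/2$. Assume the latter.

**Case $k\le4r$.** Theorem 3 with $U=W$ gives a free set of size $\Omega\bigl(|W|/(r^{3/2}\log 2r)\bigr)$. If $D$ is strongly connected, Lemma 6 with $Y=W$ gives one of size $\Omega(|W|/r)$.

**Case $k>4r$.** Each vertex of $W_0$ lies in more than half of the sets $Z_1,\dots,Z_k$. So for some $i$, the chain $Y=W_0\cap Z_i$ has size at least $|W|/4$. Let $y$ and $y'$ be its first and last vertices in $Z_i$. By (F2), $Y\subseteq Z(y,y')$.

Apply Lemma 6 to $Y$ with the requests in $N(y)\cup N(y')$, together with the pair $(y',y)$ if it is connected. There are at most $4r$ such pairs. The largest resulting set $X$ has size $\Omega\bigl(|W|/(r\log 2r)\bigr)$, and size $\Omega(|W|/r)$ if $D$ is strongly connected.

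It remains to show that $X$ is free for each request $j\notin N(y)\cup N(y')$. For such a request, $y,y'\in Z_j$.

If $y$ equals or precedes $y'$ in $Z_j$, then $X\subseteq Z(y,y')\subseteq Z_j$ by (F2), so $X$ is free.

Otherwise the pairs $(s_j,y')$, $(y',y)$ and $(y,t_j)$ are connected, and (F2) gives
$$Z(s_j,y')\cup Z(y',y)\cup Z(y,t_j)= Z_j.$$
The set $X\subseteq Z(y,y')$ is free for $(s_j,y')$ by Lemma 5(b), for $(y',y)$ by construction, and for $(y,t_j)$ by Lemma 5(a). Joining the three corresponding paths gives an $s_j$–$t_j$ walk that avoids $X\setminus Z_j$. This walk contains the required path. ∎

## 6. Proof of Theorem 1

Compute $W$. If $|W|<d$, answer no. If the algorithm of Theorem 2 finds a routing with at least $d$ uncongested vertices, output it. Otherwise,
$$1\le|W|<f(r)\,d.$$
Throughout this section, "uncongested" means "avoided by at least $r$ paths".

**Reducing the requests.** Form a bipartite graph with $r$ copies of each $v\in W$ on one side and the $k$ requests on the other. Join each copy of $v$ to the requests in $N(v)$. Compute a maximum matching and a minimum vertex cover $K$. By König's theorem, each vertex of $K$ is matched to a vertex outside $K$.

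By minimality, a copy of $v$ belongs to $K$ exactly when it has a neighbour outside $K$. So either all copies of $v$ lie in $K$ or none do. Let $W_1$ be the set of vertices whose copies lie in $K$.

Keep only the list $R'$ of matched requests. It includes every request in $K$. The copies of any single vertex of $W$ can all be matched, so
$$r\le|R'|\le\min\{k,\ r|W|\}.$$
Set $s'=|R'|-r$, so that $r$ is unchanged.

A solution for $R'$ extends to the original requests by adding arbitrary paths, since this cannot decrease the number of paths avoiding a vertex.

Conversely, take a solution for the original requests, and keep its paths for the requests in $K$. Every other request of $R'$ is matched to a copy of some $v\in W_1$. Route that request so that it avoids $v$. Now every vertex of $W_1$ is avoided by at least $r$ paths. For $v\in W\setminus W_1$ we have $N(v)\subseteq K$, so $v$ is avoided by the same paths as before. Thus the two instances are equivalent.

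**Reducing the vertices.** Let $V'$ consist of $W$ and the terminals of $R'$. Define $D'$ on $V'$ by including an arc $uv$, for $u\ne v$, whenever $D$ has a $u$–$v$ path with no inner vertex in $V'$.

A path of $D$ between terminals of $R'$ gives a path of $D'$ with the same vertices in $V'$. Conversely, a path of $D'$ expands to a walk of $D$, and hence to a path, that uses no additional vertex of $V'$. Only vertices of $W\subseteq V'$ can be uncongested in $D$.

Therefore $(D',R',d,s')$ is equivalent to the input. It has at most $|W|<f(r)\,d$ non-terminal vertices and the stated number of requests. ∎

If $k$ and $s$ must stay unchanged, omit the reduction of the requests. The kernel then has fewer than $f(r)\,d+2k$ vertices.

## 7. A lower bound for Theorem 2

**Proposition 7.** For all $r,h\ge1$ and $s\ge0$, there is a strongly connected digraph with $k=r+s$ requests such that $|W|\ge(r+1)h$, but every routing has at most $h+2r$ uncongested vertices.

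*Proof.* Take a path $v_1\dots v_n$ with $n=(r+1)h$. Divide it into consecutive intervals $I_0,\dots,I_r$ of $h$ vertices each. For $j=1,\dots,r$, add a request between new vertices $s_j$ and $t_j$, with arcs

- from $s_j$ to $v_1$ and to the first vertex of $I_j$;
- to $t_j$ from the last vertex of $I_{j-1}$ and from $v_n$;
- from $t_j$ to $v_1$, and from $v_n$ to $s_j$.

Finally, add $s$ copies of the request $(v_1,v_n)$. The digraph is strongly connected.

Request $j\le r$ can be routed through $I_0\cup\dots\cup I_{j-1}$ or through $I_j\cup\dots\cup I_r$. Hence every $v_i$ lies in $W$. The only $v_1$–$v_n$ path is $v_1\dots v_n$, so $v_i$ is uncongested only if the paths of all the first $r$ requests avoid it.

Delete vertices $u\in I_a$ and $v\in I_b$ with $a<b$. Then $s_b$ can reach only itself, path vertices before $u$, vertices of $I_b$ before $v$, and $t_1,\dots,t_a$. In particular it cannot reach $t_b$. So all uncongested path vertices lie in a single interval. There are only $2r$ other vertices. ∎

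Letting $h\to\infty$ shows that the factor in Theorem 2 must be at least $r+1$. The optimal factor is thus $\Theta(r)$ for strongly connected digraphs. For general digraphs it lies between $r+1$ and $O(r^{3/2}\log 2r)$, and we leave its exact order open. Proposition 7 concerns this factor only; it is not a lower bound for arbitrary kernels.
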